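\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{BiLipschitz Rigidity of Colored Substitution Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\avg}{avg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
All primitive substitution tilings of $\R^d$ give rise to biLipschitz equivalent separated nets. We show that this flexibility disappears when the tiles are colored according to their types and the colors have to be preserved. For two equivalent colored tilings, either the color discrepancy of both is bounded by the perimeter, or their inflation constants are multiplicatively dependent. For tilings of finite local complexity, with enough rotational symmetry and with discrepancy exponent larger than $d-1$, we prove a theorem of Mostow type: every color preserving biLipschitz bijection is at bounded distance from an affine map. Both results also apply to uncolored nets and biLipschitz homeomorphisms of Jacobian $1$.
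\end{abstract}

\section{Introduction}
\begin{definition}
Let $\tau$ be a primitive substitution tiling of $\R^d$, $d\ge2$, and let $Y$ be a separated net with one point in each tile. A \emph{coloring} assigns to every tile $T$ a color $c(T)$ that depends only on its type. Two colored tilings are \emph{equivalent} if there is a biLipschitz bijection between their nets that preserves the colors.
\end{definition}

Without colors there is a single equivalence class. Burago and Kleiner \cite{BK98} and McMullen \cite{McM98} found separated nets that are not biLipschitz equivalent to $\Z^d$, but no such net comes from a primitive substitution \cite{BK02,S11,ACG}. For star-shaped substitution tilings of the plane Solomon \cite{S13} proved more: the function $f_\tau$, which equals $1/|T|$ on each tile $T$, is the Jacobian of a biLipschitz homeomorphism. So a single density retains no information about the substitution. We ask what happens when one map has to transport several densities at once, one for each color.

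Let $\mathbf p$ be the vector of frequencies of the colors, let $e_c$ be the standard basis vectors, and let $y_T$ be the centroid of $T$. Put
\[\nu_\tau=\sum_{T\in\tau}(e_{c(T)}-\mathbf p)\,\delta_{y_T}.\]
A measure $\nu$ is \emph{balanced} if $|\nu(U)|\le C|\partial U|$ for every finite union $U$ of half-open unit lattice cubes. We call $\tau$ balanced if $\nu_\tau$ is. For a ball $B$ of radius $r$ and a distribution $Z$ we write
\[\norm{Z}_B=\sup\left\{|Z(g)|:\ g\in C_c^\infty(B),\ |D^jg|\le r^{-j}\mbox{ for }j=0,1,2\right\},\]
and we let $\Delta_\tau(r)=\sup_x\norm{\nu_\tau}_{B(x,r)}$. We will see that if $\tau$ is not balanced then
\[\Delta_\tau(r)\asymp r^s(\log r)^k,\qquad d-1\le s<d,\]
where $\xi$ is the inflation constant and $\xi^s$ is the modulus of an eigenvalue of the substitution matrix. We call $\tau$ \emph{rough} if $s>d-1$, and \emph{critical} if $s=d-1$.

Our main theorem allows fractal tiles, infinitely many orientations and infinite local complexity, and it includes the critical case.

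\begin{thm}\label{Main}
Let $\tau,\tau'$ be colored primitive substitution tilings of $\R^d$, with inflation constants $\xi,\xi'$.
\begin{itemize}
\item[(i)] If $\tau$ is balanced, then it is equivalent to $\tau'$ if and only if $\tau'$ is balanced and has the same color frequencies.
\item[(ii)] If $\tau$ is not balanced and is equivalent to $\tau'$, then $\Delta_\tau\asymp\Delta_{\tau'}$, and $\xi^a=(\xi')^b$ for some positive integers $a,b$.
\end{itemize}
\end{thm}

The second theorem describes the maps themselves. Call a finite group $\Gamma\subset O(d)$ \emph{ample} if, for every subspace $0\ne W\ne\R^d$, the only linear maps that preserve each of the subspaces $\gamma W$, $\gamma\in\Gamma$, are the scalars. In the plane this holds whenever $\Gamma$ contains a rotation of order $3$ or of order at least $5$, since every orbit then has at least three lines. In $\R^3$ it holds for the icosahedral group. The remaining terms are defined in \S2.

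\begin{thm}\label{Affine}
Let $\tau,\tau'$ be colored primitive substitution tilings of $\R^d$, both translationally finite. Suppose that $\tau$ is rough and that its substitution has an ample group of symmetries. Then every color preserving biLipschitz bijection between their nets is at bounded distance from an affine map.
\end{thm}

Two nets are \emph{BD equivalent} if some bijection between them moves points a bounded distance. The two theorems give the following classification.

\begin{cor}\label{Classification}
Let $\tau,\tau'$ be translationally finite colored primitive substitution tilings. Suppose that the substitution of $\tau$ has an ample group of symmetries and no eigenvalue of modulus $\xi^{d-1}$. Then $\tau$ and $\tau'$ are equivalent if and only if either both are balanced with the same frequencies, or a single affine map carries each color class of $\tau$ to a net that is BD equivalent to the corresponding class of $\tau'$.
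\end{cor}

The role of the second color can be played by Lebesgue measure.

\begin{cor}\label{Jacobian}
Let $Y,Y'$ be the nets of two primitive substitution tilings, where $Y$ is not BD equivalent to a lattice. Suppose that $\Phi(Y)$ is BD equivalent to $Y'$ for a biLipschitz homeomorphism $\Phi$ with $|Jac(\Phi)|=1$ a.e., for instance for $\Phi=id$. Then the inflation constants are multiplicatively dependent. If the tilings satisfy the assumptions of Corollary \ref{Classification}, then $\Phi$ is at bounded distance from an affine map.
\end{cor}

\begin{remark}
For an example, divide an equilateral triangle, black or white, into $16$ triangles that inherit its color, except for the central one, which gets the other color. In a supertile of side $4^m$ one color exceeds the other by $14^m$. The tiling is rough, with $s=\log_414$, and Theorem \ref{Affine} applies, although its net is periodic.

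Roughness alone does not imply the conclusion of Theorem \ref{Affine}. If the columns of $\Z^2$ are colored by any sequence, then $(x,y)\mapsto(x,y+|x|)$ preserves the colors. We do not determine the weakest assumption that can replace the symmetry, and we do not classify critical tilings with dependent inflation constants.
\end{remark}

Theorem \ref{Main} is a metric relative of Cobham's theorem \cite{Co}. Earlier versions for tilings, by Holton, Radin and Sadun \cite{HRS} and by Cortez and Durand \cite{CD}, start from a conjugacy or from a common factor. A biLipschitz bijection need not respect any local pattern. Substitution nets that are not BD equivalent to each other were studied in \cite{FSS}; see also the survey \cite{SS}.

The proofs use self-similar distributions that describe $\nu_\tau$ at large scales. In the rough case they are a version of the finitely additive measures of Bufetov and Solomyak \cite{BS}. Rescaling a map and then differentiating it is a familiar step in quasi-isometric rigidity. Our use of pairs that agree on a half-space is inspired by Boyle and Lind \cite{BL}, and the finiteness argument in \S5 is related to the study of convex hulls of self-affine tiles in \cite{SW}.

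\section{Preliminaries and Previous Results}
The \emph{basic tiles} $\cT_i$ are finitely many labeled compact sets, each the closure of its nonempty interior. A \emph{substitution} divides each $\cT_i$ into images of basic tiles under specified similarities of ratio $1/\xi$, where $\xi>1$. Let $M_{ij}$ be the number of tiles of type $j$ in $\cT_i$. We always assume that $M$ is primitive. Since the interiors of subtiles avoid $\partial\cT_i$, this boundary is porous and has measure zero. So the vector of volumes is the Perron eigenvector of $M$, with eigenvalue $\xi^d$.

A \emph{supertile} is a copy of some $\xi^m\cT_i$, together with its successive subdivisions. A \emph{hierarchy} is a sequence $\sigma=(\sigma_m)_{m\in\Z}$, where $\sigma_m$ is a tiling of $\R^d$ by isometric copies of the $\xi^m\cT_i$ and $\sigma_{m-1}$ is its subdivision. Let $X$ be the compact space of hierarchies that are local limits of supertiles exhausting $\R^d$. It is invariant under isometries and under dilation by $\xi^{\pm1}$, with a shift of the index. A \emph{substitution tiling} $\tau$ is the level $0$ of an element of $X$. We fix this element and denote it also by $\tau$.

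We say that $\tau$ is \emph{translationally finite} if the substitution and $\tau$ use only translates of scaled basic tiles, and there are finitely many patches of any given diameter bound, up to translation. Then $X^0\subset X$ denotes the set of limits of translates of the $\xi^m\cT_i$. By primitivity, every translation orbit in $X^0$ is dense. A \emph{symmetry} is an orthogonal map that permutes the basic tiles up to translation, respects their subdivisions, and induces a permutation of the colors.

A \emph{weight} $w$ is a function from the types to a Euclidean space. It has \emph{mean zero} if its component along the Perron eigenvector vanishes. For $\sigma\in X$ put
\[\nu_m^w=\sum_{T\in\sigma_m}w(T)\delta_{y_T}.\]
Thus $\nu_\tau=\nu_0^w$ for a weight of mean zero.

A measure is \emph{translation bounded} if its total variation on unit balls is bounded. All quasi-isometries below are Borel maps of $\R^d$. The next proposition collects standard facts from \cite{La,BW,Wh}. In the language of the last two papers, a measure is balanced when its class in uniformly finite homology vanishes.

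\begin{prop}\label{Balanced}
Let $\nu$ be translation bounded.
\begin{itemize}
\item[(a)] $\nu$ is balanced if and only if $\nu=\dv\mu$ for a translation bounded measure $\mu$.
\item[(b)] Quasi-isometries push balanced measures to balanced measures. If $F,F'$ are quasi-isometries at bounded distance, then $F_*\nu-F'_*\nu$ is balanced.
\item[(c)] Two separated nets are BD equivalent if and only if the difference of their counting measures is balanced.
\end{itemize}
\end{prop}

\begin{prop}\label{Rect}
The net of a primitive substitution tiling is biLipschitz equivalent to $\Z^d$.
\end{prop}
\begin{proof}
Fill a cube of side $R$ with supertiles of diameter about $\sqrt R$. By the Perron--Frobenius theorem it contains $\alpha R^d+O(R^{d-\delta})$ points, for some $\alpha,\delta>0$. The relative errors are summable over dyadic $R$, which is the sufficient condition of \cite{BK02}, proved for all $d$ in \cite{ACG}.
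\end{proof}

We also need three square function inequalities. Fix $K\ge3$. Given a map $F$, let $A_{x,r}$ be its best affine approximation in $L^2(B(x,Kr))$, and set
\[\beta_F(x,r)=r^{-1}\left(\avg_{B(x,Kr)}|F-A_{x,r}|^2\right)^{1/2}.\]
Given a vector field $G$, let $c_G(x,r)$ be the supremum of $r^{-d}|\int G\cdot\psi|$ over all $\psi$ supported in $B(x,Kr)$ with $\int\psi=0$ and $|D\psi|\le1/r$. The theorems of Dorronsoro \cite{Do} and of Wilson \cite{Wi} give
\begin{equation}\label{Square}
\sum_{N\in\Z}\int\beta_F(x,\xi^N)^2dx\le C\int|DF|^2,\qquad
\sum_{N\in\Z}\int c_G(x,\xi^N)^2dx\le C\int|G|^2 .
\end{equation}
Finally, if $\widehat{G_m}$ is supported in the dilate by $\xi^{-m}$ of a fixed annulus, the Littlewood--Paley inequality \cite{St} gives
\begin{equation}\label{LP}
\Big\|\sum G_m\Big\|_4\le C\Big\|\Big(\sum|G_m|^2\Big)^{1/2}\Big\|_4 .
\end{equation}

\section{The Limit Distributions}
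The next estimate is immediate with $\xi^{d-1}$ in place of $\kappa$. The gain is what allows us to treat critical eigenvalues.

\begin{lem}\label{Step}
There is $\kappa<\xi^{d-1}$ such that for every $\sigma\in X$, every weight $w$, all $m\le N$ and every ball $B$ of radius $\xi^N$,
\[\norm{\nu_{m-1}^w-\nu_m^{Mw}}_B\le C|w|\kappa^{N-m}.\]
\end{lem}
\begin{proof}
We may assume that $w$ is scalar, $|w|=1$, $N=0$ and $m=-l$. For a test function $g$, Taylor expansion at the points $y_T$ gives
\[(\nu_{m-1}^w-\nu_m^{Mw})(g)=\xi^{l(d-1)}\sum_{T\in\sigma_m}|T|\,q(T)\cdot\nabla g(y_T)+O(\xi^{l(d-2)}).\]
Here $q(T)=O_Tq_i$, where $i$ is the type of $T$, $O_T$ is its orientation, and the vectors $q_i$ are bounded. It suffices to show that the sum is exponentially small in $l$.

Define an operator $P$ by letting $(Pq)_i$ be the volume weighted average of $q(T)$ over the tiles in the subdivision of $\cT_i$. It does not increase $\max_i|q_i|$. Hence $q=q'+q''$, where $q'$ is a sum of eigenvectors with eigenvalues of modulus one, and $|P^jq''|\le C\theta^j$ for some $\theta<1$.

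For such an eigenvector, equality holds in the triangle inequality at an index where $|q_i|$ is maximal, for every power of $P$. By primitivity all the $|q_i|$ are equal, and the vectors attached to the tiles of one level of a supertile coincide. So $q'(T)$ is constant on $\sigma_m$. Since $\int\nabla g=0$, its contribution to the sum is $O(\xi^{-l})$. For $q''$, group the tiles into tiles of $\sigma_{m+j}$, where $j=\lfloor l/2\rfloor$. Its contribution is $O(\theta^j+\xi^{j-l})$.
\end{proof}

Let $E$ be the space of weights spanned by the generalized eigenvectors of $M$ with eigenvalues of modulus in $[\xi^{d-1},\xi^d)$. Increase $\kappa$ so that it exceeds $1$ and the moduli of all smaller eigenvalues. For $v\in E$, Lemma \ref{Step} shows that
\[Z_\sigma^v=\lim_{m\to-\infty}\nu_m^{M^mv}\]
exists as a distribution and depends continuously on $\sigma$ and $v$. Its restriction to an open set is determined by $v$ and by the tiles of $\sigma_0$ that meet this set. Dilation by $\xi^{-N}$ pushes $Z^v_\sigma$ to $Z^{M^Nv}_{\xi^{-N}\sigma}$. In particular, the space $E_0$ of those $v$ for which every $Z_\sigma^v$ vanishes is $M$-invariant. From now on we regard $v$ as an element of $E/E_0$.

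Fix $\tau$ and a weight $w$ of mean zero. Let $\nu=\nu_0^w$, and let $\bar w\in E/E_0$ be the class of the $E$-component of $w$. Summing the estimate of Lemma \ref{Step}, for every ball $B$ of radius $\xi^N$ we get
\begin{equation}\label{Bounds}
\norm{Z_\sigma^v}_B\le C|M^Nv|\quad(N\in\Z),\qquad
\norm{\nu-Z_\tau^{\bar w}}_B\le C\kappa^N\quad(N\ge0).
\end{equation}

Let $\chi$ be a real Schwartz function whose Fourier transform has compact support and equals $1$ near $0$. Put $\chi_m=\xi^{-md}\chi(\cdot/\xi^m)$. The measure $\nu-\nu*\chi_0$ is balanced. Since $\chi_0-\chi_1$ is the divergence of a Schwartz field with Fourier support in an annulus, we can write
\begin{equation}\label{Decomp}
\begin{gathered}
\nu*\chi_0=\sum_{m=1}^j\dv U_m+\nu*\chi_j,\\
\norm{U_m}_\infty\le C\xi^{m(1-d)}\Delta(\xi^m),\qquad
\norm{\nu*\chi_j}_\infty\le C\xi^{-jd}\Delta(\xi^j).
\end{gathered}
\end{equation}
Here $\Delta(r)=\sup_x\norm{\nu}_{B(x,r)}$, and the $U_m$ have Fourier supports as in (\ref{LP}). If $\bar w=0$, then $\sum\norm{U_m}_\infty<\infty$ by (\ref{Bounds}), so $\nu$ is balanced. The converse is proved in \S4.

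Assume for the rest of this section that $\bar w\ne0$. By the Jordan decomposition,
\[M^N\bar w=(N\log\xi)^k\left(M^Nu+o(\lambda^N)\right),\qquad\lambda=\xi^s,\quad d-1\le s<d,\]
where $u\ne0$ is a sum of eigenvectors with eigenvalues of modulus $\lambda$. The closure $\cK$ of $\{\lambda^{-N}M^Nu:N\in\Z\}$ is an orbit of a compact abelian group, and every forward or backward orbit of $\lambda^{-1}M$ is dense in $\cK$. Put
\[\cZ=\{Z_\sigma^v:\sigma\in X,\ v\in\cK\},\qquad S=Z_\tau^u.\]
The family $\cZ$ is compact.

The \emph{zoom} $Z_{x,r}$ of a distribution $Z$ is $r^{-s}$ times its push-forward under $y\mapsto(y-x)/r$. We only zoom by powers of the inflation constant, and these zooms preserve $\cZ$. By (\ref{Bounds}), $\Delta(r)\le Cr^s(\log r)^k$ for $r\ge2$, and for every $R$
\begin{equation}\label{Zoom}
\sup_x\norm{(\log r)^{-k}\nu_{x,r}-S_{x,r}}_{B(0,R)}\xrightarrow{r\to\infty}0.
\end{equation}
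We also use a seminorm that sees all scales at once,
\[[Z]_U=\sup\left\{r^{-s}\norm{Z}_{B(x,r)}:B(x,r)\subseteq U\right\}.\]
The powers of $\lambda^{-1}M$ are bounded on the span of $\cK$. So for $v,v'$ in this span,
\begin{equation}\label{Lip}
[Z_\sigma^v-Z_\sigma^{v'}]_{\R^d}\le C|v-v'|.
\end{equation}

For $Z\in\cZ$ let $V(Z)=\{z\in\R^d:\partial_zZ=0\}$.

\begin{lem}\label{Dim}
The dimension of $V(Z)$ is constant on $\cZ$ and is smaller than $d$. The map $Z\mapsto V(Z)$ is continuous.
\end{lem}
\begin{proof}
Every level of a hierarchy contains tiles of all types, every element of $X$ is a limit of supertiles, and the orbits in $\cK$ are dense. So each element of $\cZ$ is a limit of isometric images of zooms of any other element. The dimension cannot decrease in a limit, so it is constant, and continuity follows. If it were $d$, every $Z\in\cZ$ would be a multiple of Lebesgue measure. Since $\norm{Z}_{B(0,r)}\le Cr^s$, it would be zero, which contradicts $u\ne0$.
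\end{proof}

The following lemma turns approximate symmetries into exact ones.

\begin{lem}\label{Isolation}
There is $\varepsilon_0>0$ with the following property. Let $Z\in\cZ$, let $B$ be a ball of radius $\rho$, and let $A$ be an affine map with
\[\sup_B|A-id|\le\varepsilon_0\rho\qquad\mbox{and}\qquad[A_*Z-Z]_B\le\varepsilon_0 .\]
Then $A(x)-x\in V(Z)$ for every $x$.
\end{lem}
\begin{proof}
There is $c>0$ such that for every $Z\in\cZ$
\begin{equation}\label{NoPeriod}
z\perp V(Z),\quad 0<|z|\le c\quad\Longrightarrow\quad Z(\cdot-z)\ne Z\mbox{ on }B(0,1/c).
\end{equation}
Otherwise, a limit of difference quotients would give $Z\in\cZ$ and a unit vector $z\perp V(Z)$ with $\partial_zZ=0$.

Suppose that the conclusion fails. Then it fails at some $x\in\frac12B$. Write $A(x)-x=z_1+z_2$ with $z_1\in V(Z)$ and $0\ne z_2\perp V(Z)$. Choose a power $r$ of $\xi$ with $c/\xi\le|z_2|/r\le c$. If $\varepsilon_0$ is small, then $B(x+z_1,r/c)\subseteq B$. Zoom at $x+z_1$ by $r$. Since $Z_{x+z_1,r}=Z_{x,r}$, we obtain
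\[\big\|\tilde A_*Z_{x,r}-Z_{x,r}\big\|_{B(0,1/c)}\le c^{-s}\varepsilon_0,\qquad\tilde A(y)=DA\,y+z_2/r.\]
Also $|DA-I|\le2\varepsilon_0$. If this happened for arbitrarily small $\varepsilon_0$, a limit would contradict (\ref{NoPeriod}).
\end{proof}

Applying the lemma to translations, we see that $V(Z)$ is determined by the restriction of $Z$ to any ball. In particular, no $Z\in\cZ$ vanishes on a ball. By compactness and (\ref{Zoom}) it follows that $\Delta(r)\asymp r^s(\log r)^k$.

\section{Proof of the Main Theorem}
Let $\nu,\nu'$ be the measures of weights $w,w'$ on two tilings $\tau,\tau'$. Primed symbols refer to the second substitution. Both theorems are deduced from the following assumption:
\begin{equation}\label{H}
\mbox{$w$ has mean zero, $\varphi$ is a quasi-isometry, and $\varphi_*\nu-\nu'$ is balanced.}
\end{equation}
By Proposition \ref{Balanced} we may replace $\varphi$ by a mollification $F$. Then $F$ is smooth, its derivatives are bounded, and for some $L\ge1$
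\[L^{-1}|x-y|-C_F\le|F(x)-F(y)|\le L|x-y|.\]
Further mollification changes $C_F$ but not $L$. We take $K=3L$ in \S2.

Note that $w'$ has mean zero too. Indeed, let $g=g_0(\cdot/r)$ for a fixed bump function $g_0$. For every $j$, (\ref{Decomp}) gives
\[|\nu(g\circ F)|\le C_jr^{d-1}+C\norm{\nu*\chi_j}_\infty r^d.\]
Hence $\nu'(g)=\nu(g\circ F)+O(r^{d-1})=o(r^d)$, which excludes a Perron component.

Suppose that $A$ is affine and that $|F-A|\le\eta r$ on $B(x,Kr)$, where $\eta$ is small and $r$ is large. Then $A$ is $2L$-biLipschitz. If $g$ is supported in $B(Ax,r)$, both $g\circ F$ and $g\circ A$ are supported in $B(x,Kr)$.

\begin{lem}\label{Rough}
Assume (\ref{H}), $\bar w\ne0$ and $s>d-1$. For $A$ as above,
\[\norm{A_*\nu-\nu'}_{B(Ax,r)}\le C\eta^{s-d+1}r^s(\log r)^k+C_Fr^{d-1}.\]
\end{lem}
\begin{proof}
Let $g$ be a test function and $h=g\circ F-g\circ A$. Then $|h|\le\eta$ and $|\nabla h|\le C/r$. Balanced measures contribute $O(r^{d-1})$. By (\ref{Decomp}), for $1\le\xi^j\le r$,
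\[|(\nu*\chi_0)(h)|\le C(1+j)^k\left(r^{d-1}\xi^{j(s-d+1)}+\eta r^d\xi^{j(s-d)}\right).\]
Choose $\xi^j$ comparable to $\max(1,\eta r)$.
\end{proof}

When $s=d-1$, a balanced error can be as large as $\nu$ itself on a given ball. We overcome this by averaging over scales.

\begin{prop}\label{Compare}
Assume (\ref{H}) and $\bar w\ne0$. There is an invertible matrix $A$ with the following property. For every $\delta>0$ there are arbitrarily large $n$ such that, for all but at most $\delta n$ of the integers $N\in[n/2,n]$, some point $x$ and some affine map $A_N$ satisfy
\[|DA_N-A|\le\delta,\qquad\norm{(A_N)_*\nu-\nu'}_{B(A_Nx,\xi^N)}\le\delta N^k\xi^{Ns}.\]
\end{prop}
\begin{proof}
Fix a small $\varepsilon>0$. We first choose $F$ so that there are arbitrarily large cubes $Q$, and matrices $A_Q$ with $|A_Q|\le L$, for which
\begin{equation}\label{Flat}
\avg_Q|DF-A_Q|^2\le\varepsilon^2.
\end{equation}
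Let $F_j$ be the average of $F$ over balls of radius $j$, and let $\mathfrak m$ be a translation invariant mean on the bounded uniformly continuous functions. By the mean ergodic theorem there is $j$ with $\mathfrak m(|DF_j-DF_{j'}|^2)<\varepsilon^2/4$ for all $j'\ge j$. Given a side length, take $j'$ so large that $DF_{j'}$ varies by less than $\varepsilon/2$ on each cube of that size. By invariance of $\mathfrak m$, one of these cubes satisfies (\ref{Flat}) for $F_j$. We replace $F$ by $F_j$.

Below, $C$ does not depend on $\varepsilon$ or $n$, and $C_F$ does not depend on $n$. Given $n$, take $Q$ much larger than $\xi^n$. Let $\langle\cdot\rangle$ be the root mean square over $x\in\frac12Q$ and $r=\xi^N$, $1\le N\le n$. Localizing (\ref{Square}) to $Q$, and using (\ref{Flat}) and the Poincar\'e inequality, we get
\begin{equation}\label{Averages}
\begin{gathered}
\langle\beta_F\rangle\le C\varepsilon n^{-1/2},\qquad
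\langle|DA_{x,r}-A_Q|\rangle\le C\varepsilon,\\
\langle c_G\rangle\le Cn^{-1/2}\left(\avg_Q|G|^2\right)^{1/2}.
\end{gathered}
\end{equation}
Since $F$ is Lipschitz, $r^{-1}\sup_{B(x,Kr)}|F-A_{x,r}|$ is small whenever $\beta_F(x,r)$ is. If $s>d-1$, Markov's inequality and Lemma \ref{Rough} now give the required estimates, with $A_N=A_{x,\xi^N}$ and with $A_Q$ in place of $A$, once $\varepsilon$ is small and $n$ is large.

Suppose that $s=d-1$. Put $U=\sum_{m=1}^nU_m$, and recall that $\norm{U_m}_\infty\le Cm^k$. Multiply the $U_m$ by a band-limited Schwartz function that is adapted to $Q$, and apply (\ref{LP}). This gives
\begin{equation}\label{Four}
\begin{gathered}
\left(\avg_Q|U|^4\right)^{1/4}\le Cn^{k+1/2},\\
\left(\avg_Q|(DF-A_Q)U|^2\right)^{1/2}\le C\varepsilon^{1/2}n^{k+1/2},
\end{gathered}
\end{equation}
where the second bound uses H\"older's inequality and the boundedness of $DF$.

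Write $\tilde A=A_{x,r}$. Suppose that $\beta_F(x,r)$ is small and $r$ is large, and let $g$ be a test function for $B(\tilde Ax,r)$. Replacing $\nu$ by $\nu*\chi_0$ changes $\nu(g\circ\tilde A)$ by $O(r^{d-2})$, because the first moments of $\chi$ vanish. The measure $F_*(\nu*\chi_0)-\nu'$ is balanced. Mollifying the measure $\mu$ from Proposition \ref{Balanced}(a), we find a fixed bounded field $G$ such that its value on $g$ is $\int G\cdot\nabla g+O(C_Fr^{d-2})$.

It remains to evaluate $\nu*\chi_0=\dv U+\nu*\chi_n$ on $g\circ F-g\circ\tilde A$. We have
\begin{align*}
U\cdot\nabla(g\circ F-g\circ\tilde A)={}&\big(\nabla g(F)-\nabla g(\tilde A)\big)\cdot DF\,U\\
&+\nabla g(\tilde A)\cdot(DF-A_Q)U+\nabla g(\tilde A)\cdot(A_Q-D\tilde A)U,
\end{align*}
and $\nabla g(\tilde A)$ has integral zero. Therefore $r^{1-d}\|\tilde A_*\nu-\nu'\|_{B(\tilde Ax,r)}$ is at most a constant times
\begin{multline*}
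\beta_F(x,r)\left(\avg_{B(x,Kr)}|U|^2\right)^{1/2}+c_{(DF-A_Q)U}(x,r)+|A_Q-D\tilde A|\,c_U(x,r)\\
+n^k\xi^{N-n}+\inf_{|y-F(x)|\le1}c_G(y,r)+C_F/r .
\end{multline*}
Average this expression over all $x$ and $N$. The Cauchy--Schwarz inequality, (\ref{Averages}) and (\ref{Four}) bound the first line by $C\varepsilon^{1/2}n^k$. The second line contributes at most $C_Fn^{k-1/2}$. For the term with $c_G$ we use (\ref{Square}) and the fact that $F$ pushes Lebesgue measure to a translation bounded measure. Taking first $\varepsilon$ small and then $n$ large, Markov's inequality again gives the required estimates with $A_Q$ in place of $A$.

In both cases $A_Q$ is within $\delta$ of a $2L$-biLipschitz matrix. Let $A$ be a limit of these matrices along a sequence with $\delta\to0$ and $n\to\infty$.
\end{proof}

\begin{prop}\label{Cobham}
Assume (\ref{H}) and $\bar w\ne0$. Then $\bar w'\ne0$, $(s',k')=(s,k)$, and $\log\xi/\log\xi'$ is rational.
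\end{prop}
\begin{proof}
Take integers $N\to\infty$ as in Proposition \ref{Compare}, with $\delta\to0$. Put $r=\xi^N$, and choose powers $r'$ of $\xi'$ with $r/r'\in[1,\xi')$. Pass to a subsequence with $r/r'\to t$. Rescale $\nu$ about $x$ by $1/r$, rescale $\nu'$ about $A_Nx$ by $1/r'$, and divide both by $r^s(\log r)^k$. By (\ref{Zoom}) we may assume that the first sequence converges to some $Z\in\cZ$. Then the second converges on $B(0,1)$ to $(tA)_*Z$, which is not zero there.

By (\ref{Bounds}) this forces $\bar w'\ne0$. With its own normalization, the second sequence has a subsequence that converges to some $Z'\in\cZ'$, which is also not zero on $B(0,1)$. So the two normalizations are comparable. Hence $(s',k')=(s,k)$ and
\begin{equation}\label{Match}
(tA)_*Z=t^{-s}Z'\quad\mbox{on }B(0,1),\qquad V(Z')=V(S').
\end{equation}
The last equality follows from Lemma \ref{Dim}.

Suppose that $\log\xi/\log\xi'$ is irrational. By equidistribution, the exceptional values of $N$ can be avoided while $r/r'$ tends to any prescribed $t\in(1,\xi')$. So (\ref{Match}) holds for every such $t$, with the same matrix $A$.

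For each type $i$ fix a hierarchy that has $\cT_i$ as a tile of level $0$, and denote its distributions by $Z_i^v$. Do the same for the second substitution. Restrict (\ref{Match}) to a small ball that lies, on both sides, in the interior of a tile, and move these two tiles to their basic positions. We obtain types $i,j$, weights $v_t\in\cK$ and $v_t'\in\cK'$, an affine map $A_t$, and a ball $B$ with rational center and radius, such that
\[(A_t)_*Z_i^{v_t}=t^{-s}{Z'_j}^{v_t'}\quad\mbox{on }B.\]
Let $\pi_t$ and $\pi$ be the orthogonal projections with kernels $V({Z'_j}^{v'_t})$ and $V(S')$. Since $V$ is determined locally,
\begin{equation}\label{Recover}
\norm{\pi_tDA_t}=t\norm{\pi A}\ne0.
\end{equation}

Uncountably many values of $t$ share the same $i,j,B$. Among them there are $t$ and $t_l\ne t$ such that $(t_l,A_{t_l},v_{t_l},v'_{t_l})\to(t,A_t,v_t,v'_t)$. Put $Z''={Z'_j}^{v_t'}$. By (\ref{Lip}),
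\[\left[(A_{t_l}A_t^{-1})_*Z''-Z''\right]_{\frac12B}\to0.\]
So Lemma \ref{Isolation} gives $\pi_tA_{t_l}=\pi_tA_t$ for large $l$. By (\ref{Lip}) again, translations along $\ker\pi_{t_l}$ change $Z''$ by $o(1)$ in the same seminorm. Lemmas \ref{Isolation} and \ref{Dim} give $\pi_{t_l}=\pi_t$ for large $l$. Now (\ref{Recover}) yields $t_l=t$, a contradiction.
\end{proof}

Taking $\varphi=id$ and $w'=0$ shows that $\nu$ is not balanced when $\bar w\ne0$. Thus $\nu$ is balanced if and only if $\bar w=0$. This proves the description of $\Delta_\tau$ in \S1.

\begin{proof}[Proof of Theorem \ref{Main}]
An equivalence extends to a quasi-isometry $\varphi$. Give the tiles of both tilings the weights $e_{c(T)}-\mathbf p$, where $\mathbf p$ is the frequency vector of $\tau$. Then (\ref{H}) holds. Since $w'$ has mean zero, $\mathbf p$ is also the frequency vector of $\tau'$. Proposition \ref{Cobham} proves (ii). Applied to the inverse bijection, it proves the necessity in (i).

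Conversely, let both tilings be balanced, with the same frequencies. By Proposition \ref{Rect} there is a biLipschitz bijection $\psi:Y\to Y'$. Write $\delta_Y$ for the counting measure of $Y$, and $Y_c$ for the class of color $c$, which is a net by primitivity. The measure
\[\delta_{\psi(Y_c)}-\delta_{Y'_c}=\psi_*(\delta_{Y_c}-p_c\delta_Y)-(\delta_{Y'_c}-p_c\delta_{Y'})\]
is balanced, so $\psi(Y_c)$ is BD equivalent to $Y'_c$. Combining these bijections we get a color preserving bijection at bounded distance from $\psi$. It is biLipschitz because the nets are separated.
\end{proof}

\section{The Supporting Hyperplane Lemma}
In this section we bound the linear symmetries of the limit distributions. Let $\tau$ be translationally finite, let $\bar w\ne0$, and let $\Gamma$ be an ample group of symmetries. We assume that each $\gamma\in\Gamma$ changes $w$ only by permuting the coordinates of its values, as it does for $\nu_\tau$. The same is then true of every $v\in\cK$.

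Replacing the substitution by a power, we may assume that $\cK$ is an orbit of a connected torus. For $v\in\cK$ put
\[\Omega_v=\{Z^v_\sigma:\sigma\in X^0\}.\]
Every translation orbit in $\Omega_v$ is dense. So $V(Z)$ is constant on $\Omega_v$, and hence is $\Gamma$-invariant. An ample group is irreducible, so $V(Z)=0$ for all $Z\in\cZ$.

\begin{lem}\label{Finite}
Fix $R$. Consider the pairs $\sigma,\tilde\sigma\in X^0$ such that $Z_\sigma^v=Z_{\tilde\sigma}^v$ on some unit ball in $B(0,R)$, for some $v\in\cK$. The pairs of patches of $\sigma_0,\tilde\sigma_0$ that meet $B(0,R)$ form finitely many classes under simultaneous translation.
\end{lem}
\begin{proof}
Each patch separately has finitely many classes. If the lemma fails, there are fixed patches $P,\tilde P$, distinct vectors $z_l\to z$, and weights $v_l\to v$, such that the distributions of $P$ and of $\tilde P+z_l$ with weight $v_l$ agree on a fixed ball. By (\ref{Lip}), for large $l,l'$ the distributions of $\tilde P+z_l$ and $\tilde P+z_{l'}$ with weight $v$ are close in the seminorm on this ball. Lemma \ref{Isolation} gives $z_l=z_{l'}$, a contradiction.
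\end{proof}

\begin{lem}
For $\sigma,\tilde\sigma\in X^0$, the support $\cD(\sigma,\tilde\sigma)$ of $Z^v_\sigma-Z^v_{\tilde\sigma}$ does not depend on $v\in\cK$.
\end{lem}
\begin{proof}
Suppose that the difference vanishes near $x$. For all very negative $m$, the zooms at $x$ by $\xi^m$ agree on $B(0,2)$. Their weight is $v_m=\lambda^{-m}M^mv$. By Lemma \ref{Finite} we can choose balls $B_m$, with $0\in B_m\subseteq B(0,2)$, so that $B_m$ and the two patches that cover it form finitely many configurations up to translation.

For each configuration, the weights for which the two distributions agree on the ball form a subspace. The $v_m$ are dense in $\cK$, so these finitely many subspaces cover $\cK$. One of them contains an open subset of $\cK$, and by analyticity it contains all of $\cK$. Thus the difference vanishes near $x$ for every weight in $\cK$.
\end{proof}

It follows that the family of sets $\cD(\sigma,\tilde\sigma)$ is invariant under translations, under $\Gamma$, and under dilation by $\xi^{\pm1}$.

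We also have the following continuity. Suppose that $(\sigma^l,\tilde\sigma^l)\to(\sigma,\tilde\sigma)$, and that all the sets $\cD(\sigma^l,\tilde\sigma^l)$ miss a fixed unit ball. On any bounded region the two tilings of level $0$ are eventually small translates of their limits. By Lemma \ref{Finite} the two translations are eventually equal. So on this region $\cD(\sigma^l,\tilde\sigma^l)$ is eventually a small translate of $\cD(\sigma,\tilde\sigma)$.

\begin{lem}\label{Support}
For each set $\cD=\cD(\sigma,\tilde\sigma)$, and each hyperplane $H$ that has $\cD$ on one closed side, consider the span of the differences of points of $\cD\cap H$. The family $\Theta$ of nonzero subspaces obtained in this way is finite and nonempty.
\end{lem}
\begin{proof}
We first show that $\Theta\ne\emptyset$. Two nearby tiles of the same type in $\sigma_m$, where $m$ is very negative, give a small $z\ne0$ with $\cD(\sigma,\sigma+z)\ne\R^d$. This set is not empty, by (\ref{NoPeriod}). Take an open ball in its complement whose boundary touches it, zoom in at a touching point, and pass to a limit. By the continuity above we obtain a set $\cD$ with
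\[0\in\cD\subseteq\{x_2\ge0\}.\]
Here $\cD\ne\{0\}$, since a distribution supported at $0$ with $\norm{Z}_{B(0,r)}\le Cr^s$ for small $r$ must vanish.

If $\cD$ has a nonzero point with $x_2=0$, we are done. Otherwise let $\theta$ be the infimum of the polar angles of $(x_1,x_2)$ over $x\in\cD\smallsetminus\{0\}$. The hyperplane $H$ through $0$ at angle $\theta$ has $\cD$ on one side. Take points of $\cD$ whose angles tend to $\theta$, dilate by powers of $\xi$ so that their norms lie in $[1,\xi]$, and pass to a limit. The limit set lies on one side of $H$, and it contains $0$ and another point of $H$.

To prove finiteness, let $\cD$ and $H$ be as in the statement. Let $\mathbf n$ be a normal to $H$ that points away from $\cD$, let $x,y\in\cD\cap H$, and take $m_0$ with $\xi^{m_0}\ge|x-y|$. Choose nested tiles $T_m\in\sigma_m$, $m\le m_0$, that contain $x$.

The \emph{state} $a_m$ of $T_m$ consists of $T_m$ and the patches of $\sigma_m,\tilde\sigma_m$ that meet $B(y_{T_m},R\xi^m)$, translated by $-y_{T_m}$ and scaled by $\xi^{-m}$. Here $R$ is a large fixed constant. This ball contains a ball of radius $\xi^m$ that misses $\cD$. So by Lemma \ref{Finite} all states belong to one finite set, independent of $\cD$ and $H$. The state $a=a_m$ determines the nonempty compact set
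\[\cD_a=\xi^{-m}(\cD\cap T_m-y_{T_m}).\]
Let $h(a)$ be the maximum of $\mathbf n\cdot z$ over $z\in\cD_a$. It is attained at the point corresponding to $x$. The vectors $b_m=\xi^{-m}(y_{T_{m-1}}-y_{T_m})$ belong to a finite set, and
\[b_m+\xi^{-1}\cD_{a_{m-1}}\subseteq\cD_{a_m},\qquad h(a_m)=\mathbf n\cdot b_m+\xi^{-1}h(a_{m-1}).\]

For each state $a$ that occurs, select one $m$ with $a_m=a$, and impose the equation
\[z(a)=b_m+\xi^{-1}z(a_{m-1}).\]
This system is a contraction, so it has a unique solution. By the two relations above, $z(a)\in\cD_a$ and $\mathbf n\cdot z(a)=h(a)$. There are finitely many such systems, so all the vectors $z(a)$ belong to one finite set.

The points $x_m=y_{T_m}+\xi^mz(a_m)$ therefore lie in $\cD\cap H$ and tend to $x$ as $m\to-\infty$. The vectors $\xi^{-m}(x_{m-1}-x_m)$ belong to a finite set $\mathcal V$ that is independent of $\cD$, $H$ and $x$. Construct points $y_m$ for $y$ in the same way. By translational finiteness we may enlarge $\mathcal V$ so that it also contains $\xi^{-m_0}(x_{m_0}-y_{m_0})$.

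Thus $x-y$ is in the span of elements of $\mathcal V$ that are themselves multiples of differences of points of $\cD\cap H$. So every member of $\Theta$ is spanned by a subset of $\mathcal V$.
\end{proof}

\begin{cor}\label{Conformal}
An invertible linear map $A$ with $A_*\Omega_v=\Omega_v$, for some $v\in\cK$, is a similarity.
\end{cor}
\begin{proof}
The map $A$ permutes the sets $\cD(\sigma,\tilde\sigma)$, so it belongs to the group $\mathcal G$ of linear maps that permute $\Theta$. This group contains $\Gamma$. Since $\Gamma$ is ample, only scalars fix every member of $\Theta$. So the elements of $\mathcal G$ with determinant $\pm1$ form a finite group, which preserves an inner product. This inner product is $\Gamma$-invariant, so by irreducibility it is a multiple of the Euclidean one.
\end{proof}

\section{Application for Symmetric Substitution Tilings}
\begin{proof}[Proof of Theorem \ref{Affine}]
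We use only (\ref{H}), translational finiteness, the assumptions of \S5 on $w$, and $s>d-1$. By Proposition \ref{Cobham} we may pass to powers of the two substitutions so that $\xi=\xi'$ and \S5 applies. We also have $(s',k')=(s,k)$.

For powers $r$ of $\xi$ put
\[F^{x,r}(y)=\frac{F(x+ry)-F(x)}{r}.\]
Every sequence of these maps with $r\to\infty$ has a subsequence that converges locally uniformly to an $L$-biLipschitz homeomorphism. Lemma \ref{Rough} and (\ref{Zoom}) show that, as $r_l\to\infty$,
\begin{equation}\label{Limit}
\begin{gathered}
\mbox{if }F^{x_l,r_l}\to A\mbox{ with $A$ linear},\quad S_{x_l,r_l}\to Z,\quad S'_{F(x_l),r_l}\to Z',\\
\mbox{then }A_*Z=Z'.
\end{gathered}
\end{equation}

\emph{Step 1: every limit $\Phi$ of the maps $F^{x,r}$ is linear.} Let $A_1,A_2$ be the derivatives of $\Phi$ at two points of differentiability. A diagonal argument gives one sequence $r_l\to\infty$ and two sequences of base points, along which the rescaled maps converge to $A_1$ and to $A_2$. The weights in the zooms of $S$ and $S'$ depend only on $r_l$, and we may assume that they converge to $v$ and $v'$.

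By (\ref{Limit}), each $A_i$ pushes an element of $\Omega_v$ to an element of $\Omega'_{v'}$. Taking closures of translation orbits gives $(A_i)_*\Omega_v=\Omega'_{v'}$. In particular $V(S')=0$, by Lemma \ref{Dim}. By Corollary \ref{Conformal}, $A_1^{-1}A_2$ is a similarity.

So the derivative of $A_1^{-1}\Phi$ is a similarity almost everywhere. By Liouville's theorem for $1$-quasiconformal maps \cite{IM}, or by Weyl's lemma when $d=2$, the homeomorphism $A_1^{-1}\Phi$ is a similarity. Hence $\Phi$ is linear.

\emph{Step 2: an approximation that holds at all smaller scales.} We claim that for every $\varepsilon>0$ there is a power $r_0$ of $\xi$ with the following property. For every $x$ and every power $r\ge r_0$ there is an affine map $A^{x,r}$ with
\begin{equation}\label{Strong}
\sup_{B(x,r)}|F-A^{x,r}|\le\varepsilon r,\qquad\left[(A^{x,r})_*S-S'\right]_{B(F(x),r)}\le\varepsilon .
\end{equation}
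Suppose that this fails along $(x_l,r_l)$, where $r_l\to\infty$. Write the zooms of $S$ and $S'$ as $Z^{v_l}_{\sigma^l}$ and ${Z'}^{v'_l}_{\zeta^l}$. Pass to a subsequence along which the weights and the hierarchies converge to $v,v',\sigma,\zeta$, and $F^{x_l,r_l}$ converges to a map $A$. By Step 1 and (\ref{Limit}), $A$ is linear and $A_*Z_\sigma^v={Z'}_\zeta^{v'}$.

By translational finiteness, on a large fixed ball we eventually have $\sigma^l_0=\sigma_0+z_l$ and $\zeta_0^l=\zeta_0+z_l'$, where $z_l,z_l'\to0$. The map $A_l(y)=A(y-z_l)+z_l'$ pushes $Z^v_{\sigma^l}$ exactly to ${Z'}^{v'}_{\zeta^l}$ on $B(0,1)$. By (\ref{Lip}),
\[\left[(A_l)_*Z^{v_l}_{\sigma^l}-{Z'}^{v'_l}_{\zeta^l}\right]_{B(0,1)}\le C\left(|v_l-v|+|v_l'-v'|\right)\to0.\]
Undoing the zoom gives (\ref{Strong}) for large $l$, a contradiction.

\emph{Step 3: all the maps $A^{x,r}$ coincide.} Let $|x-x'|\le(\xi-1)r/L$, and put $A=A^{x',\xi r}(A^{x,r})^{-1}$. Let $B=B(F(x),r/2)$. If $\varepsilon$ is small and $r_0$ is large, then (\ref{Strong}) gives
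\[\sup_B|A-id|\le C\varepsilon r,\qquad[A_*S'-S']_B\le C\varepsilon .\]
Fix $\varepsilon$ so small that Lemma \ref{Isolation} applies. Since $V(S')=0$, we get $A^{x',\xi r}=A^{x,r}$. Any two pairs $(x,r)$ with $r\ge r_0$ are joined by a chain of such steps and their inverses. So a single affine map satisfies (\ref{Strong}) for all of them. Taking $r=r_0$, its distance from $F$ is at most $\varepsilon r_0$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Classification}]
If $\tau$ is not balanced, the assumption on the eigenvalues makes it rough. So the necessity follows from Theorems \ref{Main} and \ref{Affine}. The first alternative is sufficient by Theorem \ref{Main}. The second is sufficient because a bijection of separated nets at bounded distance from an invertible affine map is biLipschitz.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Jacobian}]
Let $\alpha$ be the density of $Y$, and give the tiles of both tilings the weights $1-\alpha|T|$. Up to balanced measures, $\nu=\delta_Y-\alpha\,dx$ and $\nu'=\delta_{Y'}-\alpha\,dx$. Since $\Phi$ preserves volume, (\ref{H}) holds with $\varphi=\Phi$. By Proposition \ref{Balanced}(c), $\nu$ is not balanced. The first assertion follows from Proposition \ref{Cobham}. The weight is invariant under symmetries, so the proof of Theorem \ref{Affine} gives the second.
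\end{proof}

\end{document}
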